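\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\He}{H_{\rm e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Proof of sharp small-polaron transitions in the excitation-phonon model
of Rydberg-dressed neutral-atom arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models with Peierls- and breathing-mode excitation-phonon couplings are expected to show
sharp ground-state transitions, and Rydberg-dressed atom arrays have been proposed as their
simulators. The evidence has so far been numerical or perturbative. Here the transition is
proved for the infinite chain, without a phonon cutoff, at every ratio of hopping amplitude
to phonon energy. For equal couplings the ground state is exactly bare up to a critical
effective coupling strength. This critical value grows monotonically with the above ratio,
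from $1/2$ to a constant $\lambda_*<1.292$, and neither end of that window can be improved.
For fast phonons the transition is continuous. It is also shown that Rydberg dressing does
not yield exactly equal couplings. A separate argument, based on reflection parity, proves
the transition whenever the breathing-mode coupling is between $0.9$ and $1$ times the
Peierls one. This range includes the working point proposed for the simulator.
\end{abstract}
\maketitle

\section{Introduction}
Neutral atoms in optical tweezers are among the most flexible analog quantum
simulators~\cite{Browaeys}. If the atoms are weakly dressed with two Rydberg states, an
internal excitation hops between them with an amplitude that depends on their
separation~\cite{Wuester}. Their vibrations then act as dispersionless phonons, and the
array realizes a small-polaron problem with Peierls (P) and breathing-mode (B)
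excitation-phonon (e-ph) couplings~\cite{Source,S21}.

When the coupling does not depend on the quasimomentum of the excitation, the polaron
ground state is analytic in the coupling strength~\cite{GL}. P coupling escapes this result.
Numerical studies found a sharp change of the ground-state
quasimomentum~\cite{SV08,Marchand}, which has since been seen in related models and with
other methods~\cite{Herrera,Zhang,Wu}. For fast phonons it is explained by second-order
perturbation theory~\cite{Marchand,Herrera}.

For equal P- and B couplings a bare Bloch state is known to be an exact
eigenstate~\cite{S14,S20,S23}. In Ref.~\cite{Source} this case was diagonalized on ten sites
with at most eight phonons, and a level crossing from the bare state to a strongly dressed
one was reported. I know of no proof of such a transition on the infinite chain outside the
perturbative regime, and of no bound on the critical coupling valid at all phonon frequencies.

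This paper supplies both. For equal couplings, the transition is proved and confined to an
optimal window, and its order is determined for fast phonons. The transition is then proved
for a range of unequal couplings, where the bare state is no longer an eigenstate. There it
is forced by symmetry: the weak-coupling ground state is odd under reflection about a bond,
whereas the strong-coupling polaron is even.

Several tools are taken from work on the Fr\"ohlich polaron. They are Pekar's product
states~\cite{Pekar}, the localization and coherent-state method of Lieb and Thomas~\cite{LT},
and the harmonic expansion about a classical polaron~\cite{FS}.

The paper is organized as follows. Section~\ref{Sim} derives the coupling constants of the
simulator. Section~\ref{Model} introduces the effective model and its classical limit. The
two theorems are proved and discussed in Sec.~\ref{Res}, and Sec.~\ref{Concl} concludes.
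Two lemmas are proved in the appendices.

\section{Neutral-atom analog simulator}\label{Sim}
Consider a chain of traps with period $a$ and frequency $\omega_{\rm ph}$. Let $\alpha$ be
the dressing parameter, $\Delta$ the sum of the two detunings, $C_3$ the dipolar constant,
and $\zeta=C_3/(\hbar\Delta a^3)$. By Eq.~(14) of Ref.~\cite{Wuester}, a pair of atoms at
distance $R$ has the on-site shift and hopping amplitude
\begin{equation}\label{pair}
\varepsilon(R)=\frac{\alpha^4\hbar\Delta}{1-\bar U^2},\qquad
t(R)=\frac{\alpha^4\hbar\Delta\,\bar U}{1-\bar U^2},\qquad \bar U=\zeta\,\frac{a^3}{R^3}.
\end{equation}
As in Ref.~\cite{Source}, take $\Delta>0$ and $0<\zeta<1$, keep nearest neighbors only, and
linearize about $R=a$. The slopes are
\begin{equation}
\xi_{\rm B}=\varepsilon'(a)=-\frac{3\alpha^4\hbar\Delta}{a}\frac{2\zeta^2}{(1-\zeta^2)^2},\qquad
\xi_{\rm P}=t'(a)=-\frac{3\alpha^4\hbar\Delta}{a}\frac{\zeta(1+\zeta^2)}{(1-\zeta^2)^2}.
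\end{equation}
With the zero-point length $u_0=(\hbar/2m\omega_{\rm ph})^{1/2}$, the model has three
dimensionless parameters:
\begin{equation}\label{params}
\tau=\frac{t(a)}{\hbar\omega_{\rm ph}},\qquad
g=\frac{|\xi_{\rm P}|u_0}{\hbar\omega_{\rm ph}},\qquad
r=\frac{\xi_{\rm B}}{\xi_{\rm P}}=\frac{2\zeta}{1+\zeta^2}.
\end{equation}
Raising the Rabi frequency, and hence $\alpha$, moves the system along a ray $\tau\propto g$
at fixed $r$.

These expressions differ from those of Ref.~\cite{Source} in two respects. The slopes printed
there correspond to the opposite sign for the derivative of $(1-\bar U^2)^{-1}$, and the
on-site shift there has an additional factor $1/2$. With or without that factor, $r=1$ cannot
be reached for $\zeta<1$. At the proposed working point $\zeta=(1+\sqrt{13})/6$,
Eq.~\eqref{params} gives $r\approx0.966$. The atomic simulator therefore requires a treatment
of unequal couplings. The case $r=1$ is realized, up to the transformation
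$|n\rangle\to(-1)^n|n\rangle$, by the superconducting circuit of Ref.~\cite{S14}.

\section{Effective e-ph coupling model}\label{Model}
\subsection{Single-excitation Hamiltonian and its symmetries}
Let $|n\rangle$, $n\in\mathbb{Z}$, denote the excitation on site $n$. Put
$|s_m\rangle=|m\rangle+|m+1\rangle$, $x_n=b_n+b_n^\dagger$, and $N=\sum_nb_n^\dagger b_n$.
In units of $\hbar\omega_{\rm ph}$, and up to a constant,
\begin{equation}\label{H}
H=\tau\He+N+g\sum_nx_nA_n,\qquad \He=\sum_m|s_m\rangle\langle s_m|,\qquad A_n=B_{n-1}-B_n,
\end{equation}
where
\begin{equation}
B_m=|m\rangle\langle m+1|+|m+1\rangle\langle m|
+r\big(|m\rangle\langle m|+|m+1\rangle\langle m+1|\big).
\end{equation}
The bare band is $\tau\epsilon_k$ with $\epsilon_k=2+2\cos k$. Its minimum is zero and lies
at $k=\pi$. For Hermitian operators $C_n$ acting on the excitation, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{CS}
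\Big|\Big\langle\sum_nx_nC_n\Big\rangle\Big|\le
2\langle N\rangle^{1/2}\Big\langle\sum_nC_n^2\Big\rangle^{1/2}.
\end{equation}
Below, $C$ and $c$ denote positive constants independent of $g$ and $\tau$.

A Bloch state of total quasimomentum $K$ is $\Psi=\sum_j|j\rangle\otimes\Psi_j$ with
$\Psi_j=e^{iKj}U^j\Phi$, where $U$ translates the phonons and $\|\Phi\|=1$. On $\Phi$ the
Hamiltonian acts as an operator $H(K)$. The difference $H(K)-N$ is bounded relative to
$(N+1)^{1/2}$ and is a polynomial in $e^{\pm iK}$, $\tau$, and $g$. Analytic perturbation
theory~\cite{Kato} therefore applies. Let $E(K)$ be the bottom of the spectrum of $H(K)$,
and let $E=\min_KE(K)\le0$.

\medskip\noindent\textbf{Lemma 1.}
\emph{Below $E+1$, the spectrum of $H(K)$ consists of isolated eigenvalues of finite
multiplicity.}\medskip

This statement is familiar for Fr\"ohlich-type models~\cite{Moller} and is proved for
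Eq.~\eqref{H} in Appendix~\ref{AppA}. In particular, a Bloch ground state always exists.

The Hamiltonian also commutes with the reflection $\R$ about the bond $(0,1)$, defined by
$|n\rangle\to|1-n\rangle$ and $b_n\to-b_{1-n}$. The bare state
$\sum_j(-1)^j|j\rangle\otimes|0\rangle_{\rm ph}$ has $K=\pi$ and $\R=-1$. The states with
these two quantum numbers will be called the \emph{bare sector}. They are odd about every
bond.

\subsection{Classical limit}
For a normalized excitation state $\psi$ define
\begin{equation}
\rho_m=\langle\psi|B_m|\psi\rangle,\qquad f_n(\psi)=\rho_{n-1}-\rho_n,\qquad
W(\psi)=\|f(\psi)\|^2,\qquad W_*=\sup_\psi W(\psi).
\end{equation}
For real $z$ put $h(z)=\sum_nz_nA_n$, so that $\|h(z)\|\le W_*^{1/2}\|z\|$. The product of
$\psi$ with the coherent state of amplitudes $-gf_n(\psi)$ gives
\begin{equation}\label{upper}
E\le\tau\langle\He\rangle_\psi-g^2W(\psi).
\end{equation}

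The matching lower bound uses the standard localization identity~\cite{CFKS}. If
$H\Psi=E\Psi$, and $J$ multiplies mutually orthogonal components $\Psi_\beta$ by real numbers
$J_\beta$, then
\begin{equation}\label{IMS}
\langle J\Psi|H-E|J\Psi\rangle=-\frac12\sum_{\beta,\beta'}(J_\beta-J_{\beta'})^2
\langle\Psi_\beta|H_{\beta\beta'}|\Psi_{\beta'}\rangle .
\end{equation}
Let $g\ge1$ and let $\Psi$ be a Bloch ground state. Equation~\eqref{CS} gives
$H\ge N/2-Cg^2$, so $\langle N\rangle\le Cg^2$. Choose
$J_j=[2/(\ell+1)]^{1/2}\sin[\pi j/(\ell+1)]$ for $1\le j\le\ell$ and $J_j=0$ otherwise. Then
$\Psi^\ell=J\Psi$ is normalized and has energy at most $E+C(\tau+g^2)/\ell^2$.

Only the modes $n=0,\dots,\ell+1$ enter the coupling energy of $\Psi^\ell$. Let $N_{\rm out}$
count the phonons in all other modes. Resolve the $\ell+2$ inner modes into coherent states
of amplitudes $-gz_n$, and let $d\mu(z)$ be the resulting (Husimi) probability measure. In
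this representation $b_n^\dagger b_n$ becomes $g^2|z_n|^2-1$ and $x_n$ becomes
$-2g\,{\rm Re}\,z_n$. With $\nu=\tau/g^2$ it follows that
\begin{gather}
\langle N_{\rm out}\rangle+g^2\int\mathcal{F}_\nu(z)\,d\mu(z)\le
E+C\,\frac{\tau+g^2}{\ell^2}+\ell+2,\label{lower}\\
\mathcal{F}_\nu(z)=\inf_\psi\big[\|z-f(\psi)\|^2+\nu\langle\He\rangle_\psi-W(\psi)\big].
\end{gather}

\section{Results and Discussion}\label{Res}
\subsection{Equal P- and B coupling strengths}
For $r=1$ one has $B_m=|s_m\rangle\langle s_m|$, and the effective coupling strength of
Ref.~\cite{Source} is $\lambda=3g^2/\tau$. Define
\begin{equation}
\lambda_*=3\inf_\psi\frac{\langle\He\rangle_\psi}{W(\psi)} .
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Let $r=1$.}

\emph{(a) For every $\tau>0$ there is a $\lambda_c(\tau)$ such that $E=0$ for
$\lambda\le\lambda_c$ and $E<0$ for $\lambda>\lambda_c$. For $\lambda<\lambda_c$ the bare
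state is the only ground state. For $\lambda$ slightly above $\lambda_c$ no ground state has
$K=\pi$.}

\emph{(b) The function $\lambda_c(\tau)$ is nondecreasing, and}
\begin{equation}\label{window}
\frac12=\lim_{\tau\to0}\lambda_c\le\lambda_c(\tau)\le\lim_{\tau\to\infty}\lambda_c
=\lambda_*<1.292 .
\end{equation}

\emph{(c) For sufficiently small $\tau$ the transition is continuous, and
$\lambda_c=\frac12+\frac{25}{24}\tau+O(\tau^2)$. As $\lambda\downarrow\lambda_c$ the
zero-phonon weight of the ground state tends to $1$, and}
\begin{equation}\label{crit}
(K_{\rm gs}-\pi)^2\simeq6(\lambda-\lambda_c),\qquad E\simeq-6\tau(\lambda-\lambda_c)^2,
\end{equation}
\emph{with relative errors $O(\tau)+O(\lambda-\lambda_c)$.}\medskip

The limiting value $1/2$ agrees with the second-order result of Ref.~\cite{Herrera}. The
proof has six parts.

\medskip\emph{Bounds.} The only nonzero overlaps of the bond vectors are
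$\langle s_m|s_m\rangle=2$ and $\langle s_m|s_{m\pm1}\rangle=1$. Hence
$\sum_nA_n^2=6\He-\He^2$, and
\begin{equation}
H=\sum_n(b_n+gA_n)^\dagger(b_n+gA_n)+(\tau-6g^2)\He+g^2\He^2 .
\end{equation}
Thus $H\ge0$ for $\lambda\le1/2$. By Eq.~\eqref{upper}, $E<0$ for $\lambda>\lambda_*$. The
state
\begin{equation}\label{trial}
\psi=(1,-4,9,9,-4,1)/14
\end{equation}
has $196\rho=(1,9,25,324,25,9,1)$. Therefore $\langle\He\rangle=394/196$ and
$W=179444/196^2$, which gives $\lambda_*\le231672/179444<1.292$.

\medskip\emph{Uniqueness of the threshold.} Write $H=H_0+gV$, with $H_0=\tau\He+N$ and
$V=\sum_m(x_{m+1}-x_m)|s_m\rangle\langle s_m|$. The bare state is annihilated by $N$ and by
every $\langle s_m|$, so it has energy zero for all $g$. Since $H$ is affine in $g$, the set
of $g\ge0$ with $H\ge0$ is an interval $[0,g_c]$. On this interval $H\ge(1-g/g_c)H_0$. The
only Bloch state annihilated by $H_0$ is the bare one, which proves its uniqueness for $g<g_c$.

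\medskip\emph{Change of quasimomentum.} Work with phonon quasimomenta $q$ and the measure
$dq/2\pi$. After a change of the phases of the operators $b_q$,
\begin{equation}\label{fiber}
H(K)=S_K^\dagger\big[\tau-gb(\sigma)-gb^\dagger(\sigma)\big]S_K+N .
\end{equation}
Here $\sigma(q)=2|\sin(q/2)|$, $b(\sigma)=\int\sigma(q)b_q$, and $S_K=1+e^{i(K-P)}$, with $P$
the total phonon quasimomentum. The multiplier $S_\pi$ vanishes on the vacuum and is nonzero
almost everywhere in the other sectors.

Suppose that at $\lambda_c$ the operator $H(\pi)$ has a zero mode $\Phi$ orthogonal to the
vacuum. Changing the phase of $\Phi$ pointwise so that $d=S_\pi\Phi\ge0$ does not raise the
energy, so assume $d\ge0$. Let $d_n$ be its nonzero component with the fewest phonons. If
$n\ge2$, the eigenvalue equation in the $(n-1)$-phonon sector requires $b(\sigma)d_n=0$,
which is impossible because $\sigma>0$ almost everywhere. Hence
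$\langle\sigma|d_1\rangle>0$.

As $K\to\pi$, the expectation value of $H(K)$ in the vector
$\Phi+u(1+e^{iK})^{-1}|0\rangle_{\rm ph}$ then tends to $\tau u^2-2gu\langle\sigma|d_1\rangle$.
This is negative for small $u>0$, contradicting $H\ge0$. By Lemma~1, $H(\pi)$ is therefore
bounded away from zero on the complement of the vacuum at $\lambda_c$. By continuity this
remains true slightly above $\lambda_c$, where consequently $E(\pi)=0>E$. This proves (a).

\medskip\emph{Monotonicity.} At fixed $\lambda$,
\begin{equation}
H/\tau=\He+N/\tau+(\lambda/3\tau)^{1/2}V .
\end{equation}
Given any state, mix each phonon mode with an auxiliary vacuum mode on a beam splitter of
transmissivity $T<1$, and trace out the auxiliary modes. This leaves $\langle\He\rangle$
unchanged, and multiplies $\langle N\rangle$ by $T$ and $\langle V\rangle$ by $T^{1/2}$. The
new state has the same value of $\langle H\rangle/\tau$ at hopping $T\tau$ as the old one had
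at hopping $\tau$. Thus $E/\tau$ is nondecreasing in $\tau$, and so is $\lambda_c$.

\medskip\emph{Slow phonons.} Let $g_*^2=\lambda_*\tau/3<\tau/2$. At $g=g_*$ one has
$\mathcal{F}_\nu\ge0$, so Eq.~\eqref{lower} with $\ell\sim\tau^{1/3}$ gives
$E\ge-C\tau^{1/3}$. For $g=(1-\kappa)g_*$ with fixed $0<\kappa<1$, this implies
\begin{equation}\label{high}
H\ge\kappa H_0-C\tau^{1/3}.
\end{equation}
On states with at most $n$ phonons,
$|\langle V\rangle|\le2(2n)^{1/2}\langle\He\rangle$. Hence $H\ge\tau\He/2$ on states with
$N\le\tau/16$.

Choose functions $u_1(N)$ and $u_2(N)$ with $u_1^2+u_2^2=1$ and slopes $O(1/\tau)$, such that
$u_1=0$ for $N\ge\tau/16$ and $u_2=0$ for $N\le\tau/32$. The difference $H-\sum_iu_iHu_i$
consists of the matrix elements of $gV$ between $n$ and $n+1$ phonons, $n\le\tau/16$,
multiplied by $\frac12\sum_i[u_i(n+1)-u_i(n)]^2=O(\tau^{-2})$. It is therefore bounded by
$C\He/\tau$. Using Eq.~\eqref{high} for the term with $u_2$,
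\begin{equation}
H\ge\big[\tau\min(\tfrac12,\kappa)-C/\tau\big]\He
+u_2^2\big(\kappa\tau/32-C\tau^{1/3}\big).
\end{equation}
The right-hand side is nonnegative for large $\tau$. Since $\kappa$ is arbitrary,
$\lambda_c\to\lambda_*$.

\medskip\emph{Fast phonons.} Let $1/4\le\lambda\le2$ and let $\tau$ be small. Then $H(K)$ is
a small perturbation of $N$, and $E(K)$ is its only spectral value below $1/2$. Eliminating
the sectors with phonons from Eq.~\eqref{fiber} gives
\begin{equation}
E(K)=\epsilon_K(\tau-g^2\Lambda),\qquad
\Lambda=\langle\sigma|S_K[H_{\ge1}(K)-E(K)]^{-1}S_K^\dagger|\sigma\rangle,
\end{equation}
where $H_{\ge1}$ is the restriction to $N\ge1$. The Neumann series about $N^{-1}$ converges.
It is even in $g$ and in $K$, so $\Lambda$ is analytic in $\epsilon_K$, $\tau$, $g^2$, and
$E(K)$. Its leading term is $\int\sigma^2(q)\,\epsilon_{K-q}=6-\epsilon_K$. The implicit
function theorem now yields
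\begin{equation}\label{band}
E(K)=\tau\epsilon_K\big[1-2\lambda+\lambda\epsilon_K/3+\tau\varrho(\epsilon_K,\lambda,\tau)\big]
\end{equation}
with analytic $\varrho$.

For small $\tau$ this is a strictly convex function of $\epsilon_K\in[0,4]$. Its minimum
leaves $\epsilon_K=0$ continuously when the bracket at $\epsilon_K=0$ changes sign.
Minimization gives Eq.~\eqref{crit}, and the weight of the sectors with phonons is
$O(g^2\epsilon_K)$. At $K=\pi$ the next order of the series is
\begin{align}
\Lambda&=\int\sigma^4-\tau\int\sigma^6+\frac{g^2}{2}\iint
\big[\sigma^2(q)\sigma^6(q')+\sigma^4(q)\sigma^4(q')\big]\sigma^2(q+q')+O(\tau^2)\nonumber\\
&=6-20\tau+45g^2+O(\tau^2).
\end{align}
Solving $\tau=g^2\Lambda$ gives the expansion of $\lambda_c$. This completes the proof of
Theorem~1.

\subsection{Unequal coupling strengths}
For $r\ne1$ the ground state is dressed at every $g>0$, and the threshold argument above is
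not available.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $0.9\le r\le1$. There are $g_0,\nu_0>0$ such that no ground state lies in the bare
sector if $g\ge g_0$ and $0<\tau\le\nu_0g^2$. The energy $E$ is nonanalytic at some finite
$g>0$, both for every fixed $\tau>0$ and along every ray $\tau\propto g$.}\medskip

The proof uses the following description of the classical polaron, which is established in
Appendix~\ref{AppB}.

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $0.9\le r\le1$. Up to translations and phases, $W$ has finitely many maximizers,
and every maximizing sequence has a subsequence converging to one of them. Each maximizer
$\psi$ can be taken real and even under $\R$. With $f=f(\psi)$ and
$G=\sum_nA_n|\psi\rangle\langle\psi|A_n$,}
\begin{equation}\label{nondeg}
\langle\eta|h(f)+2G|\eta\rangle\le(W_*-0.2)\|\eta\|^2\qquad\text{for all }\eta\perp\psi .
\end{equation}

\emph{Step 1: odd states near a classical polaron cost a finite energy.} The second variation
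of $W$ on the real unit sphere is $2\langle\eta|h(f)+2G-W_*|\eta\rangle$, which is negative
definite by Eq.~\eqref{nondeg}. For small $\nu$, each maximizer thus continues to a locally
unique critical point of $\mathcal{E}=\nu\langle\He\rangle-W$. Uniqueness makes it even. In
this step and the next, $\psi$, $f$, and $G$ refer to that critical point.

Put $\Gamma=\nu\He-2h(f)-e_0$, with the constant $e_0$ fixed by $\Gamma\psi=0$. By
Eq.~\eqref{nondeg} and continuity, $\Gamma\ge4G+c$ on $\psi^\perp$. In terms of the shifted
operators $\tilde b_n=b_n+gf_n$,
\begin{equation}\label{shift}
H=g^2\mathcal{E}(\psi)+\tilde N+g^2\Gamma+g\sum_n\tilde x_n(A_n-f_n).
\end{equation}
The vectors $\phi_n=(A_n-f_n)\psi$ are orthogonal to $\psi$. The matrix
$\chi_{nm}=\langle\phi_n|\Gamma^{-1}|\phi_m\rangle$ is positive and reflection symmetric. It
has finite trace, and its eigenvalues obey $4\chi_i\le1-c$. For $\theta$ near $1$,
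\begin{equation}
H_\theta=\tilde N-\theta\sum_{n,m}\chi_{nm}\tilde x_n\tilde x_m
\end{equation}
describes independent oscillators with frequencies $\omega_i=(1-4\theta\chi_i)^{1/2}$. These
are bounded below by some $3c_0>0$. The Gaussian ground state $\Omega_\theta$ is unique and
even, and its energy $e_\theta=\frac12\sum_i(\omega_i-1)$ satisfies
$e_\theta=e_1+O(\theta-1)$. The trial state
$\psi\otimes\Omega_1-g^{-1}\sum_n\Gamma^{-1}\phi_n\otimes\tilde x_n\Omega_1$ gives
\begin{equation}
E\le g^2\mathcal{E}(\psi)+e_1+O(1/g).
\end{equation}

Now let $\Phi=\psi\otimes\Phi_\parallel+\Phi_\perp$ be a normalizable odd state supported on
$\tilde N\le\delta g^2$. By Eq.~\eqref{CS}, the last term of Eq.~\eqref{shift} has an
expectation value of modulus at most
$C\delta^{1/2}g^2\langle\Phi_\perp|\Gamma|\Phi_\perp\rangle$ in $\Phi_\perp$. Set aside a
further $\delta^{1/2}g^2\Gamma$. What remains of $g^2\Gamma$ is $g^2\Gamma/\theta$, with
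$\theta=1+O(\delta^{1/2})$. Completing the square with the term that connects
$\Phi_\parallel$ and $\Phi_\perp$ gives
\begin{equation}
\langle\Phi|H-g^2\mathcal{E}(\psi)|\Phi\rangle\ge
\langle\Phi_\parallel|H_\theta|\Phi_\parallel\rangle+c\,\delta^{1/2}g^2\|\Phi_\perp\|^2 .
\end{equation}
Since $\psi$ is even, $\Phi_\parallel$ is odd and hence orthogonal to $\Omega_\theta$. For a
fixed small $\delta$ and all large $g$, therefore,
\begin{equation}\label{gap}
\langle\Phi|H-E|\Phi\rangle\ge c_0\|\Phi\|^2 .
\end{equation}

\emph{Step 2: a ground state in the bare sector avoids the classical polarons.} Suppose that
such ground states $\Psi$ exist along a sequence with $g\to\infty$ and $\nu\to0$. Apply
Eq.~\eqref{IMS} with $\beta=(j,n)$, where $n$ is the eigenvalue of $\tilde N$, and
\begin{equation}
J_\beta=w_ju_n,\qquad w_j=e^{-\gamma|j-1/2|/g}.
\end{equation}
Here $u_n$ falls linearly from $1$ at $n\le\delta g^2/2$ to $0$ at $n\ge\delta g^2$. The
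state $J\Psi$ is normalizable and odd, so Eq.~\eqref{gap} applies to it.

The blocks $H_{\beta\beta'}$ that contribute to Eq.~\eqref{IMS} have $|j-j'|\le1$,
$|n-n'|\le1$, and norm at most $Cg^2$. For them,
\begin{equation}
(J_\beta-J_{\beta'})^2\le C(\gamma/g)^2J_\beta J_{\beta'}+Cw_j^2/(\delta g^2)^2 .
\end{equation}
Since $\sum_jw_j^2\le Cg/\gamma$, it follows that
$(c_0-C\gamma^2)\|J\Psi\|^2\le C/(\delta^2\gamma g)$. Fixing a small $\gamma$ gives
\begin{equation}\label{avoid}
\|\one(\tilde N\le\delta g^2/2)\Psi_j\|\to0\qquad\text{for every fixed }j .
\end{equation}
Because $\Psi$ is odd about every bond, this holds for a classical polaron centered on any
fixed bond.

\medskip\emph{Step 3: no ground state can avoid them.} Equations~\eqref{upper}
and~\eqref{lower}, together with $\mathcal{F}_\nu\ge\mathcal{F}_0\ge-W_*$, give
\begin{equation}
g^{-2}\langle N_{\rm out}\rangle+\int(\mathcal{F}_0+W_*)\,d\mu\le C/\ell^2+o(1).
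\end{equation}
By Lemma~2, $\mathcal{F}_0(z)+W_*$ is small only if $z$ is close to the field $f$ of a
maximizer. Put $\delta_1^2=\delta/40$ and fix $\ell$ large. By Markov's inequality, with
probability at least $1/2$ both $N_{\rm out}\le\delta_1^2g^2$ and $\|z-f\|\le\delta_1$ hold,
where $f$ is a translate of one of the fields of Step~1. As $z$ vanishes outside the window,
only a fixed finite number of translates can occur. Along a subsequence, one of them occurs
with probability at least $p_0>0$. Its part outside the window obeys
$\|f_{\rm out}\|\le\delta_1$.

Let $\tilde N_{\rm in}$ count the shifted phonons in the inner modes, and put
$N'=\tilde N_{\rm in}+N_{\rm out}$. The Husimi weight of a ball centered at $f_{\rm in}$ is
a function of $\tilde N_{\rm in}$: for $\tilde N_{\rm in}=n$, the variable
$g^2\|z-f_{\rm in}\|^2$ has a gamma distribution with mean and variance $n+\ell+2$.
Chebyshev's inequality thus shows that $N'\le3\delta_1^2g^2$ has probability at least
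$p_0-o(1)$ in $\Psi^\ell$.

The operator $\tilde N$ is obtained from $N'$ by a shift of norm $g\|f_{\rm out}\|$, and it
raises $N'$ by at most one. Hence, for every integer $k\ge1$,
\begin{equation}
\|\tilde N^k\one(N'\le n)\|\le\big(\sqrt{n+k}+g\|f_{\rm out}\|\big)^{2k}.
\end{equation}
Since $(\sqrt3+1)^2\delta_1^2<\delta/4$, the norm of
$\one(\tilde N>\delta g^2/2)\one(N'\le3\delta_1^2g^2)$ is eventually below $2^{-k}$ for each
$k$. Therefore $\|\one(\tilde N\le\delta g^2/2)\Psi^\ell\|^2\ge p_0-o(1)$. This contradicts
Eq.~\eqref{avoid} and proves the first statement of the theorem.

\medskip\emph{Step 4: nonanalyticity.} Let $\tau$ be fixed and $g$ small. Near $K=\pi$, $E(K)$
is a simple eigenvalue that is even about $\pi$ and strictly convex, and elsewhere it stays
above $E(\pi)$. Along a ray the same follows from $E(K)=\tau\epsilon_K+O(g^2)$, which holds
together with two $K$ derivatives. By continuity of the parity, the ground state lies in the
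bare sector for small $g$.

Let $(0,g_c)$ be the largest interval on which $E$ is an eigenvalue in that sector. By
Steps 1--3, $g_c$ is finite. By continuity and Lemma~1, $E$ is an isolated eigenvalue of
finite multiplicity in the bare sector at $g_c$. The nearby eigenvalues of the sector form
finitely many analytic branches~\cite{Kato}. One of them equals $E$ at points accumulating
at $g_c$. If $E$ were analytic at $g_c$, it would coincide with this branch beyond $g_c$,
contrary to the choice of $g_c$. This completes the proof of Theorem~2.

\subsection{Implications and limitations}
By Eq.~\eqref{params}, Theorem~2 covers $0.63\le\zeta<1$. In this range the linearized model
undergoes a sharp transition as $\alpha$ is increased, for any trap frequency and array
period. The theorem gives no numerical value for the critical coupling when $r<1$.

Theorem~1(c) shows that the transition is not in general a jump to a strongly dressed state.
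A kink in the energy does develop for slow phonons. Indeed, $W\le2\langle\He\rangle^2$ at
$r=1$, so states that nearly attain $\lambda_*$ have $\langle\He\rangle>1$.
Equation~\eqref{upper} then gives $E/\tau\le1-\lambda/\lambda_*$ for $\lambda>\lambda_*$,
while $E=0$ up to $\lambda_c\to\lambda_*$. Whether the transition is continuous at every
finite $\tau$ is not decided here. Numerical work on this and related models points in that
direction~\cite{S14,Zhang}.

The proof of $1/2\le\lambda_c<1.292$ applies unchanged to rings with an even number of sites,
at least eight. It thus provides a test for exact diagonalization. At its threshold, the
product state built from Eq.~\eqref{trial} contains about $2\tau$ phonons on average. A
cutoff of eight phonons cannot represent it once $\tau\gtrsim4$.

Finally, like the calculation of Ref.~\cite{Source}, these results concern the linearized
nearest-neighbor Hamiltonian. At $r=1$, a negative energy requires displacements for which
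some linearized amplitude $\tau+g(x_{m+1}-x_m)$ is negative. Such sign changes are known to
make the linear approximation delicate~\cite{Zhang,PS}. No claim is made here that the
transition survives the full distance dependence in Eq.~\eqref{pair}.

\section{Summary and Conclusions}\label{Concl}
The sharp small-polaron transition of the model with P- and B couplings has been proved on
the infinite chain for all phonon frequencies. For equal couplings, the critical value rises
monotonically from $1/2$ to $\lambda_*<1.292$ as the phonons become slower, and the
transition is continuous when they are fast. For coupling ratios between $0.9$ and $1$, which
include the corrected ratio at the proposed Rydberg working point, the transition is forced
by the opposite parities of the weak-coupling ground state and the self-trapped polaron.

The coupling ratio enters the parity argument only through Lemma~2, so Theorem~2 extends to
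any ratio for which the conclusions of that lemma can be verified. Smaller ratios, including
pure P coupling, remain open.

\appendix
\section{Proof of Lemma 1}\label{AppA}
Let $\Pi$ be the spectral projector of $H(K)$ onto energies at most $E+1-\delta$, with
$\delta>0$. Put $b_q=\sum_ne^{-iqn}b_n$. Commuting $b_q$ through the Hamiltonian gives
$b_qH(K)=[H(K-q)+1]b_q+D_q$, where $D_q$ is bounded and norm continuous in $q$. Since
$H(K-q)\ge E$,
\begin{equation}
b_q\Pi=-\int_0^\infty e^{-s[H(K-q)+1]}D_q\,e^{sH(K)}\Pi\,ds .
\end{equation}
The integrand is $O(e^{-\delta s})$, so $b_q\Pi$ is norm continuous in $q$. Approximating it
uniformly by trigonometric polynomials and using Parseval's identity shows that
$\sum_{|n|>\ell}\|b_n\Phi\|^2\to0$ as $\ell\to\infty$, uniformly over unit vectors $\Phi$ in
the range of $\Pi$. On these vectors $\langle N\rangle$ is also bounded. They are thus
uniformly approximated by states with boundedly many phonons in finitely many modes. The unit
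ball of the range is therefore compact, and $\Pi$ has finite rank.

\section{Proof of Lemma 2}\label{AppB}
Extend $W$ to unnormalized vectors as a quartic form.

\subsection{Compactness}
Because $W(\psi)\le C\max_j|\psi_j|^2$ for normalized $\psi$, a maximizing sequence
$\psi^{(k)}$ has, after translations, a subsequence with a weak limit $\psi$ of squared norm
$M>0$. As $W$ is a sum of local quartic terms, the usual splitting~\cite{BL} gives
\begin{equation}
W(\psi^{(k)})=W(\psi)+W(\psi^{(k)}-\psi)+o(1)\le W_*[M^2+(1-M)^2]+o(1).
\end{equation}
Hence $M=1$, and the convergence is strong.

A maximizer is an eigenvector of the real operator $h(f)$ with the top eigenvalue $W_*$. Any
normalized real eigenvector for that eigenvalue is a maximizer with the same $f$. It therefore
suffices to treat real maximizers $\psi$, since Eq.~\eqref{nondeg} then shows that the top
eigenvalue is simple.

\subsection{Localization on one bond}
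The state $(-1,5,5,-1)/\sqrt{52}$ gives, for $0.9\le r\le1$,
\begin{equation}
W_*\ge\frac{1202r^2+2380r+3700}{1352}\ge(2+0.272r)^2>5 .
\end{equation}
Indicate the value of $r$ by a superscript, so that $f=rf^{(1)}+(1-r)f^{(0)}$. Splitting the
norm between even and odd sites shows that
$\|f^{(0)}\|^2\le16\sum_j\psi_j^2\psi_{j+1}^2\le4$. Thus $\|f^{(1)}\|\ge2.272$. With
$d_m=\psi_m+\psi_{m+1}$ and $a_m=d_m^2$, this implies
\begin{equation}
\sum_m(a_m-a_{m-1})^2\ge5.16 .
\end{equation}

Translate $\psi$ so that $a_0$ is the largest $a_m$, and take $d_0>0$. On a monotone stretch
of a nonnegative sequence, the squared increments sum to at most the square of its largest
member. Hence
\begin{equation}
5.16\le\sum_\pm\big[(a_0-a_{\pm1})^2+a_{\pm1}^2\big]+2\sum_{\rm peaks}a_m^2 ,
\end{equation}
where the peaks are the local maxima with $|m|\ge2$, one per plateau. These bonds and bond
$0$ share no sites, so $\sum_{\rm peaks}a_m\le2-a_0$. If $a_0\le1$, the right-hand side is at
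most $4a_0\le4$, which is impossible. Thus $a_0=1+p$ with $p>0$, and
\begin{equation}\label{Qineq}
Q(a_1)+Q(a_{-1})\le2p^2-0.58,\qquad Q(a)=a(a_0-a).
\end{equation}
In particular, $p>0.538$.

Let $\hat e=|s_0\rangle/\sqrt2$, and let $\varphi$ be the angle between $\psi$ and $\hat e$,
so that $p=\cos2\varphi$. Suppose that $p\le0.708$. By reflection, assume $d_1\ge d_{-1}$.
Then
\begin{gather}
d_1+d_{-1}\ge\sqrt2(\cos\varphi-\sin\varphi)\ge\bar d\equiv1.04\,p,\\
a_1\le\bar a\equiv2\cos^2(\pi/3-\varphi)=1-\frac p2+\frac{\sqrt3}{2}\sqrt{1-p^2}.
\end{gather}
The second line holds because $s_1$ makes the angle $\pi/3$ with $\hat e$. Here $\bar a\ge1$,
and $\sqrt{1-p^2}\le1.25-0.75p$ gives $a_0-\bar a\ge2.149p-1.083$. There are two cases.

If $d_1\ge\bar d$, concavity of $Q$ gives
\begin{equation}
Q(a_1)\ge\min\{Q(\bar d^2),Q(\bar a)\}\ge\min\{p^2,\,2.149p-1.083\}.
\end{equation}
Both entries exceed $2p^2-0.58$ on $[0.538,0.708]$. The differences are concave in $p$, so it
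suffices to check the endpoints. This contradicts Eq.~\eqref{Qineq}.

Otherwise $d_1=\bar d/2+u$ with $0\le u<\bar d/2$, and $d_{-1}\ge\bar d/2-u$. Since $Q$
increases on $[0,\bar d^2]$,
\begin{equation}
Q(a_1)+Q(a_{-1})\ge2Q(\bar d^2/4)+u^2(2a_0-3\bar d^2-2u^2)\ge2Q(\bar d^2/4).
\end{equation}
Now $2p^2-2Q(\bar d^2/4)\le1.4592p^2-0.5408p^3+0.1463p^4$. This polynomial is increasing and
is below $0.577$ at $p=0.708$, which again contradicts Eq.~\eqref{Qineq}. Consequently
$p>0.708$, so that
\begin{equation}\label{loc}
\sin^2\varphi<0.146,\qquad\varphi<\pi/8,\qquad\psi_0,\psi_1>0 .
\end{equation}

Next, reverse the sign of all $\psi_j$ with $j\ge2$. Only $\rho_1$ is affected, and $W$
changes by
\begin{equation}
8\psi_1\psi_2\big[\rho_0+\rho_2-2r(\psi_1^2+\psi_2^2)\big].
\end{equation}
The eigenvalues of $B_m$ on its bond are $r\pm1$, so $\rho_0+\rho_2\ge r+\cos2\varphi$. Also
$\psi_1^2+\psi_2^2\le\cos^2(\pi/4-\varphi)$. The bracket is therefore at least
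$\cos2\varphi-r\sin2\varphi>0$. Maximality forces $\psi_2\le0$, and likewise $\psi_{-1}\le0$.

\subsection{Symmetry and nondegeneracy}
For real vectors put $F_n(u,v)=\langle u|A_n|v\rangle$, so that
$\|F(u,v)\|\le W_*^{1/2}\|u\|\|v\|$, and define
\begin{equation}
X(u,v)=2F(u,u)\cdot F(v,v)+4\|F(u,v)\|^2 .
\end{equation}
Write $\psi=c\,e+s\,o$, with $e$ even, $o$ odd, both normalized, and $c>0$. By parity,
\begin{equation}\label{eo}
W(\psi)=c^4W(e)+s^4W(o)+c^2s^2X(e,o).
\end{equation}
Let $e_j/\sqrt2$ and $o_j/\sqrt2$ be the amplitudes on the sites $j\ge1$. Write
$e=e_1\hat e+e'$ and $\varepsilon=\|e'\|$. The previous subsection gives $e_1>0$, $e_2\le0$,
and $\varepsilon^2<0.146$.

For \emph{any} normalized real odd vector $o$, direct expansion gives
$X(e,o)=e_1^2X(\hat e,o)+e_1Y+X(e',o)$, with
\begin{align}
X(\hat e,o)&=(6r^2-4)o_1^2+(8r-4)o_1o_2+(5-2r-r^2)o_2^2-(o_2+ro_3)^2,\\
Y&=-e_2Z-4e_3(ro_1+o_2)(o_2+ro_3),\\
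Z&=-(4+8r)o_1^2-6ro_2^2+2ro_3^2-(16+4r^2)o_1o_2+4ro_1o_3+8o_2o_3 .
\end{align}
After the last term of $X(\hat e,o)$ is dropped, Gershgorin's theorem gives $X(\hat e,o)\le4$.
It also gives $Z\le8.3$. Moreover $|(ro_1+o_2)(o_2+ro_3)|\le1+r^2/2\le3/2$. Hence
$Y\le8.3|e_2|+6|e_3|\le10.25\,\varepsilon$.

The two halves of $e'$ contribute to disjoint sets of components $F_n$. This yields
$\|F(e',e')\|^2\le W_*\varepsilon^4/2$ and $\|F(e',o)\|^2\le W_*\varepsilon^2/2$, so
$X(e',o)\le(2+\sqrt2)W_*\varepsilon^2$. Altogether,
\begin{equation}\label{Xbound}
X(e,o)\le4(1-\varepsilon^2)+10.25\,\varepsilon\sqrt{1-\varepsilon^2}+3.42\,W_*\varepsilon^2
\le7.04+\tfrac12W_*<2W_*-0.4 .
\end{equation}
The second inequality holds because the preceding expression increases with $\varepsilon$ up
to $\varepsilon^2=0.146$. The third uses $W_*>5$. If $s\ne0$, Eqs.~\eqref{eo}
and~\eqref{Xbound} give $W(\psi)<W_*$. Thus $\psi=e$ is even.

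For real $\eta$ one has $X(\psi,\eta)=2\langle\eta|h(f)+2G|\eta\rangle$, and the real
operator $h(f)+2G$ commutes with $\R$. An even vector orthogonal to $\hat e$ vanishes on the
sites $0$ and $1$. It has the same value of $X(\psi,\cdot)$ as the odd vector with the same
right half. Equation~\eqref{Xbound} therefore gives $h(f)+2G\le W_*-0.2$ on all of
$\hat e^\perp$, a subspace of codimension one. Since $\psi$ is an eigenvector of $h(f)+2G$
with eigenvalue $3W_*$, the min-max principle yields Eq.~\eqref{nondeg}.

Finally, Eq.~\eqref{nondeg} makes every real maximizer isolated. Those obeying
Eq.~\eqref{loc} form a compact set, so there are finitely many of them.

\end{document}
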